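\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\au}{\mathrm{Aut}_0}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mr}{\mathcal{R}}

\begin{document}
\title[Numerically trivial automorphisms and $1$-forms]
{Numerically trivial automorphisms and $1$-forms on surfaces of general
type with $\MakeLowercase{q}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type with $q(S)=1$, and let
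$\au(S)$ be the kernel of the action of $\aut(S)$ on $H^*(S,\bq)$. A
theorem of Cai and Liu states that $|\au(S)|\leq 4$, and that equality
forces $S$ to be isogenous to a product of unmixed type. We show that
the bound fails for exactly one series of surfaces, where $\au(S)$ is
dihedral of order $8$, and we give a short proof of the corrected
theorem. The proof rests on the Castelnuovo--de Franchis theorem,
applied to an \'etale cover of $S$.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

An automorphism of a surface $S$ is \emph{numerically trivial} if it
induces the identity on $H^*(S,\bq)$. For surfaces of general type, the
study of the group $\au(S)$ of such automorphisms goes back to Peters
\cite{Pe79} and Cai \cite{Cai04}. The group is trivial if $q(S)\geq 3$
and has order at most $2$ if $q(S)=2$ \cite{CLZ13}. Minimal surfaces
with $q(S)=2$ and $|\au(S)|=2$ are isogenous to a product \cite{Liu18}.

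For minimal surfaces with $q(S)=1$, the main theorem of Cai and Liu
\cite{CL18} asserts that $|\au(S)|\leq 4$, and that $S$ is isogenous to
a product of unmixed type when equality holds. This statement is quoted
in \cite{CL24} and \cite{CF26}, and we know of no other proof or
correction of it. It cannot be proved as it stands, because \emph{the
bound is false}: on one of the series of surfaces constructed in
\cite{CL18} the group $\au(S)$ has order $8$. We verify this directly in
Example~\ref{ex: D8}. That series is the only exception, and the
assertion about products is true without exception.

\begin{thm}\label{main}
Let $S$ be a complex minimal projective surface of general type with
$q(S)=1$.
\begin{enumerate}
\item[(i)] If $|\au(S)|\geq 4$, then $S$ is isogenous to a product of
unmixed type.
\item[(ii)] We have $|\au(S)|\leq 4$ unless $S$ is one of the surfaces
of Example~\ref{ex: D8}. For these surfaces $\au(S)$ is dihedral of
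order $8$.
\end{enumerate}
\end{thm}

The argument of \cite{CL18} is divided according to the Kodaira
dimension of $S/\au(S)$. It uses the Bogomolov--Miyaoka--Yau inequality
and its equality case, the equivariant signature formula, results of
Horikawa and Xiao on genus $2$ fibrations, computations from
\cite{Cai04}, and a case-by-case study of singular fibres and of
singularities of branch curves. None of these is needed here.

Our proof has three steps. An Euler characteristic count shows that the
non-invariant $1$-forms on an Albanese fibre extend to an \'etale cover
$X$ of $S$ (Section~\ref{sec: basic}). For a suitable subgroup of order
at least $4$, all wedge products of these forms vanish
(Section~\ref{sec: forms}). They therefore come from a curve $C$, and
the Riemann--Hurwitz formula forces every smooth Albanese fibre to be an
\'etale double cover of $C$. Both parts of the theorem follow from this
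(Section~\ref{sec: main}).

Several ingredients have precedents. Lemma~\ref{lem: fibres} is the
starting point of \cite{CL18} as well, and we reprove it. Pencils are
obtained from numerically trivial automorphisms in \cite{CLZ13} when
$q\geq2$. A vanishing of wedge products close to
Theorem~\ref{thm: parallel} appears in \cite[Prop.~4.1]{CPT00}, for
covers that are \'etale in codimension one and preserve $p_g$. Detecting
pencils in the cohomology algebra is the theme of \cite{Cat91}. Families
of covers with constant Prym variety were used in \cite{Pi92}, and our
inequality \eqref{eq: xiao} has the shape of Xiao's bound on the
irregularity \cite{X87}.

\medskip

\noindent{\bf Notation and Conventions.} All varieties are complex.
\begin{itemize}
\item A surface is \emph{isogenous to a product of unmixed type} if it
is a quotient $(F\times D)/\Gamma$, where $\Gamma$ is a finite group
acting faithfully on curves $F$, $D$ of genus at least $2$, and the
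diagonal action is free.
\item For a representation $M$ of a finite group $G$ we write
$M=M^G\oplus M^-$. The \emph{non-invariant part} $M^-$ is the sum of the
nontrivial isotypic components. The same notation is used for sheaves.
\item Products of forms are written with $\wedge$, and products of their
cohomology classes by juxtaposition.
\item Two holomorphic $1$-forms are \emph{parallel} if their wedge
product is zero. On nonzero forms this is an equivalence relation.
\item $D_n$ is the dihedral group with $n$ elements, and $e$ is the
topological Euler characteristic.
\end{itemize}

We use the Castelnuovo--de Franchis theorem in the following form
(\cite[IV.5]{BHPV04}, \cite{Cat91}). If $P$ is a space of mutually
parallel holomorphic $1$-forms on a smooth projective surface $X$ and
$\dim P\geq 2$, then there is a fibration $h\colon X\to C$ onto a smooth
curve such that $P\subset h^*H^0(C,K_C)$.

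\section{Basic properties of the Albanese fibration}\label{sec: basic}

Throughout Sections~\ref{sec: basic}--\ref{sec: main}, $S$ is as in
Theorem~\ref{main} and $G_0:=\au(S)$. Since $S$ is of general type,
$G_0$ is finite, $e(S)>0$, and $p_g(S)=\chi(\mo_S)>0$. The Albanese map
is a fibration $f\colon S\to B$ over an elliptic curve. Let $F_b$ be its
fibre over $b$, let $F$ be a general fibre, and put $g:=g(F)\geq 2$. We
write $dz$ for a nonzero holomorphic $1$-form on $B$ and for its
pull-backs.

\begin{lem}\label{lem: fibres}
The group $G_0$ preserves each irreducible component of each fibre of
$f$. It acts faithfully on $H^0(F,K_F)$, and $g(F/G_0)\geq 1$.
\end{lem}
\begin{proof}
An element $\sigma\in G_0$ acts trivially on $H^1(B,\bq)$, so it acts on
$B$ by a translation. Its Lefschetz number is $e(S)\neq0$, so it has a
fixed point and the translation is trivial. A component $E$ of a
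reducible fibre satisfies $\sigma(E)E=E^2<0$, whence $\sigma(E)=E$.

The action on the general fibre $F$ is faithful, and as $g\geq2$ so is
the action on $H^0(F,K_F)$. A nonzero holomorphic $2$-form on $S$ is
invariant. Divided by $dz$, it gives a nonzero invariant $1$-form on $F$.
\end{proof}

\begin{prop}\label{prop: cover}
There is an isogeny $B'\to B$ such that $X:=S\times_BB'$ has the
following property. For every subgroup $G\subset G_0$, the restriction
and cup product maps
\begin{gather*}
H^1(X,\bq)^-\longrightarrow H^1(F,\bq)^-,\\
H^i(B',\bq)\otimes H^1(X,\bq)^-\longrightarrow H^{i+1}(X,\bq)^-
\qquad (i=1,2)
\end{gather*}
are isomorphisms.
\end{prop}
\begin{proof}
It suffices to treat $G=G_0$, since one can then take non-invariant
parts with respect to a subgroup. By Lemma~\ref{lem: fibres}, $G_0$ acts
trivially on $R^0f_*\bq$ and $R^2f_*\bq$. Put $\mr:=(R^1f_*\bq)^-$. The
non-invariant part of the Leray spectral sequence has a single row, so
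\begin{equation}\label{eq: leray}
H^i(B,\mr)=H^{i+1}(S,\bq)^-=0\quad\text{for all }i.
\end{equation}

The specialization maps $H^1(F_b,\bq)\to H^1(F,\bq)$ are injective.
Indeed, let $Y$ be the preimage of a small disc around $b$, which
retracts onto $F_b$. The group $H_1(Y\setminus F_b,\bq)$ surjects onto
$H_1(Y,\bq)$. It is spanned by $H_1(F,\bq)$ and a small loop around a
component of $F_b$, and this loop is contractible in $Y$.

Since $e(B)=0$, we obtain from \eqref{eq: leray}
\[
0=\sum_i(-1)^i\dim H^i(B,\mr)
=\sum_{b\in B}\left(\dim H^1(F_b,\bq)^--\dim H^1(F,\bq)^-\right).
\]
No summand on the right is positive, so all of them vanish. Thus $\mr$
is a local system on the whole of $B$.

The polarized Hodge structures $H^1(F_b,\bq)^-$ of the smooth fibres now
define a period map on the universal cover $\bc$ of $B$, minus a
discrete set. Its target, a Siegel space, is a bounded domain. By the
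theorems of Riemann and Liouville the map is constant. Hence the
monodromy of $\mr$ acts by automorphisms of a polarized abelian variety,
and is finite. Choose $B'\to B$ so that $\mr$ becomes constant. The
Leray spectral sequence of $X\to B'$ then identifies $H^{*+1}(X,\bq)^-$
with $H^*(B',\bq)\otimes H^1(F,\bq)^-$ as a module over $H^*(B',\bq)$.
\end{proof}

Fix such an $X$. It is \'etale over $S$, hence of general type. Given a
subgroup $G\subset G_0$, put
\[
W:=H^0(X,\Omega^1_X)^-,\qquad V:=H^1(X,\bc)^-=W\oplus\overline W.
\]
Restriction identifies $W$ with $H^0(F,K_F)^-$. So $G$ acts faithfully
on $W$, and $\dim W=g-g(F/G)$. Orthogonality of $1$-forms will refer to
the invariant Hermitian form $\sqrt{-1}\int_F\alpha\wedge\bar\beta$.

\begin{cor}\label{cor: H2}
\begin{enumerate}
\item[(i)] The map $\alpha\mapsto dz\wedge\alpha$ is an isomorphism
$W\to H^0(X,K_X)^-$.
\item[(ii)] Every nontrivial character occurring in $H^2(X,\bc)$ occurs
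in $V$.
\item[(iii)] A class in $H^2(X,\bc)$ annihilated by $dz$ and $d\bar z$
is $G$-invariant.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition~\ref{prop: cover} with $i=1$, each class in
$H^2(X,\bc)^-$ is uniquely of the form $dz\,u+d\bar z\,v$ with
$u,v\in V$. This gives (ii), and comparing Hodge types gives (i). If
such a class is annihilated by $dz$ and $d\bar z$, then $u=v=0$ by the
case $i=2$. This gives (iii).
\end{proof}

\begin{lem}\label{lem: conj}
Let $\alpha,\beta$ be holomorphic $1$-forms on $X$.
\begin{enumerate}
\item[(i)] If $\alpha\beta\bar\alpha\bar\beta=0$, then $\alpha$ and
$\beta$ are parallel.
\item[(ii)] If $\alpha$ and $\beta$ are parallel, orthogonal, and
nonzero on $F$, then $\alpha\bar\beta=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The Hermitian form $\int_X\omega\wedge\bar\omega'$ is positive
definite on $H^0(X,K_X)$.

(ii) The two forms are linearly independent, so they are pulled back
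from forms $\alpha_0,\beta_0$ on a curve $C$. Since $F$ dominates $C$,
orthogonality gives $\int_C\alpha_0\wedge\bar\beta_0=0$. That is,
$\alpha_0\bar\beta_0=0$ in $H^2(C,\bc)$.
\end{proof}

\section{Wedge products of non-invariant forms}\label{sec: forms}

The aim of this section is the following result.

\begin{thm}\label{thm: parallel}
Let $G\subset G_0$ be a subgroup whose order is $4$, $6$, $9$ or a prime
$p\geq5$. Then any two forms in $W$ are parallel.
\end{thm}

We first show that one suitable pair of parallel forms is enough.

\begin{lem}\label{lem: plane}
Let $P\subset W$ be a $2$-dimensional subrepresentation consisting of
parallel forms. Assume that $P$ is irreducible, or is a sum of
characters $\chi\oplus\psi$ with $\psi\neq\chi,\bar\chi$. Then any two
forms in $W$ are parallel.
\end{lem}
\begin{proof}
Let $L\subset\bc\,dz\oplus W$ be the subspace of forms parallel to those
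of $P$. It is $G$-stable and does not contain $dz$, so $L\subset W$.
Write $W=L\oplus M$ as representations. We must show that $M=0$.

Take an orthogonal basis $\alpha_1,\dots,\alpha_l$ of $L$. Wedging with
$\alpha_i$ is injective on $\bc\,dz\oplus M$. The $l$ images are
mutually orthogonal in $H^0(X,K_X)$, because $\alpha_i\bar\alpha_j=0$
for $i\neq j$ by Lemma~\ref{lem: conj}. So
$L\otimes(\bc\,dz\oplus M)$ embeds in $H^0(X,K_X)$, whose non-invariant
part is isomorphic to $L\oplus M$ by Corollary~\ref{cor: H2}. Cancelling
$L$, we get an embedding of representations
\begin{equation}\label{eq: embed}
(P\otimes M)^-\hookrightarrow M,\quad\text{so that}\quad
\dim(P\otimes M)^G\geq\dim M.
\end{equation}

If $P$ is irreducible, then $\dim(P\otimes M)^G\leq\frac12\dim M$ by
Schur's lemma, and $M=0$. If $P=\chi\oplus\psi$, then \eqref{eq: embed}
says that $M=\bar\chi^{\oplus a}\oplus\bar\psi^{\oplus b}$ and that $M$
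contains $(\psi\bar\chi)^{\oplus a}\oplus(\chi\bar\psi)^{\oplus b}$.
Recall that $\chi,\psi\neq1$. Thus $a>0$ implies
$\psi\bar\chi=\bar\psi$ and $b>0$, while $b>0$ implies
$\chi\bar\psi=\bar\chi$ and $a>0$. The two equations together give
$\psi=\bar\chi$, which is excluded. Hence $a=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: parallel}]
We distinguish three cases.

\medskip

{\bf Case 1.} \emph{$W$ contains an eigenform $\alpha$ whose character
$\chi$ has nontrivial kernel $N$.}

Let $U$ be the non-invariant part of $W$ with respect to $N$. It is
$G$-stable, orthogonal to $\alpha$, and nonzero because $N$ acts
faithfully. By Corollary~\ref{cor: H2}~(i) there is an endomorphism $T$
of $U$ with
\[
\alpha\wedge\beta=dz\wedge T\beta\quad\text{for all }\beta\in U.
\]
Let $\beta$ be an eigenvector of $T$, with eigenvalue $\kappa$. Then
$\gamma:=\alpha-\kappa\,dz$ is parallel to $\beta$. By
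Lemma~\ref{lem: conj}~(ii), both $\gamma$ and $\bar\gamma$ annihilate
both $\beta$ and $\bar\beta$ in cohomology.

Suppose that $\kappa\neq0$, and choose $\sigma\in G\setminus N$. Then
$dz$ is a linear combination of $\gamma$ and $\sigma^*\gamma$. So the
class $\xi:=\beta\cdot\sigma^*\bar\beta$ is annihilated by $dz$ and
$d\bar z$, and $\xi=\sigma^*\xi$ by Corollary~\ref{cor: H2}~(iii). Since
$\sigma^*\xi$ is a multiple of $\sigma^*\beta$, we get
$\xi\cdot\sigma^*\beta=0$. By Lemma~\ref{lem: conj}~(i), $\beta$ is
parallel to $\sigma^*\beta$, and hence to $\sigma^*\gamma$ as well as to
$\gamma$. So $dz\wedge\beta=0$, which is impossible.

Therefore $\kappa=0$, and the forms in $U$ parallel to $\alpha$ make up
a nonzero subrepresentation. It contains either an irreducible plane, or
an eigenform $\beta'$. The character of $\beta'$ is nontrivial on $N$,
so it differs from $\chi$ and $\bar\chi$. Lemma~\ref{lem: plane} applies
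to that plane, or to $\bc\alpha\oplus\bc\beta'$.

\medskip

From now on every character occurring in $W$ is assumed to be faithful.
Then $G$ is cyclic or $G\cong D_6$.

\medskip

{\bf Case 2.} \emph{$|G|$ is even.}

If $G\cong D_6$, then $W$ contains an irreducible plane $P$, and
$\bigwedge^2P$ is the sign character. This character does not occur in
$V$, nor therefore in $H^2(X,\bc)$. So the forms of $P$ are parallel and
Lemma~\ref{lem: plane} applies.

If $G$ is cyclic of order $4$ or $6$, then only its two faithful
characters $\chi^{\pm1}$ occur in $V$. So $\chi^{\pm2}$ do not occur in
$H^2(X,\bc)$. For eigenforms $\alpha,\beta\in W$, one of the classes
$\alpha\beta$, $\alpha\bar\beta$ has character $\chi^{\pm2}$ and hence
vanishes. By Lemma~\ref{lem: conj}~(i), $\alpha$ and $\beta$ are
parallel.

\medskip

{\bf Case 3.} \emph{$G$ is cyclic of odd order $n\geq5$.}

Write $W=\bigoplus W_k$, with the characters indexed by
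$k\in\bz/n\bz$, and put
\[
U_1:=W_1\oplus W_{-1},\qquad U_2:=W_2\oplus\dots\oplus W_{n-2}.
\]
Since $V$ is defined over $\bq$, all faithful characters occur in it. So
$a:=\dim U_1$ and $b:=\dim U_2$ are positive. For
$\gamma_i=\kappa_i\,dz+\beta_i\in\bc\,dz\oplus U_i$,
Corollary~\ref{cor: H2}~(i) gives
\[
\gamma_1\wedge\gamma_2
=dz\wedge\bigl(\kappa_1\beta_2-\kappa_2\beta_1+m(\beta_1,\beta_2)\bigr),
\]
where $m\colon U_1\times U_2\to W$ is bilinear. Thus
$\gamma_1\wedge\gamma_2=0$ is a system of $a+b$ equations of bidegree
$(1,1)$ on $\bp^a\times\bp^b$. The solution $(dz,dz)$ is isolated and
reduced, since the linear part of the system there is
$\beta_2-\beta_1$. The B\'ezout number is $\binom{a+b}{a}>1$, so there
is another solution $(\gamma_1,\gamma_2)$. By the displayed formula,
neither $\beta_1$ nor $\beta_2$ is zero. Lemma~\ref{lem: conj}~(ii)
gives $\gamma_1\bar\gamma_2=0$. The invariant part of this class is
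$\kappa_1\bar\kappa_2\,dz\,d\bar z$, so $\kappa_1\kappa_2=0$.

Decompose $\gamma_1$ and $\gamma_2$ into eigenforms, and lift their
characters to integer weights as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & weights in $\gamma_1$ & weights in $\gamma_2$ & sums\\ \hline
$\kappa_2=0$ & $-1,0,1$ & $2,3,\dots,n-2$ & $1,2,\dots,n-1$\\ \hline
$\kappa_1=0$ & $-1,1$ & $3,5,\dots,2n-3$ & $2,4,\dots,2n-2$\\ \hline
\end{tabular}
\end{center}
In each row the listed sums are distinct modulo $n$. Hence the nonzero
components of highest weight of $\gamma_1$ and $\gamma_2$ are parallel,
and so are those of lowest weight. As $\beta_1\neq0$, one of these two
pairs $(\alpha,\beta)$ has $\alpha\in W_{\pm1}$. Then $\beta$ is not a
multiple of $dz$, so $\beta\in U_2$. Lemma~\ref{lem: plane} applies to
$\bc\alpha\oplus\bc\beta$.
\end{proof}

\section{Surfaces with $|\au(S)|\geq4$}\label{sec: main}

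\subsection{The product structure}
Part (i) of Theorem~\ref{main} is contained in the next statement.

\begin{thm}\label{thm: product}
Assume that $|G_0|\geq4$. Then $F$ has an involution $\iota$ without
fixed points such that the following holds.
\begin{enumerate}
\item[(i)] $S\cong(F\times D)/\Gamma$ is isogenous to a product of
unmixed type, where $D/\Gamma=B$ and $\Gamma\subset\aut(F)$ contains
$\iota$ and commutes with $G_0$. The nontrivial elements of $\Gamma$
with a fixed point on $D$ are the conjugates of $\iota$.
\item[(ii)] The pair $(g,g(F/G_0))$ is $(5,2)$ or $(3,1)$. The
$G_0$-invariant holomorphic $1$-forms on $F$ are those on which $\iota$
acts by $-1$.
\end{enumerate}
\end{thm}
\begin{proof}
Either $|G_0|=6$, or $|G_0|$ is divisible by $4$, by $9$ or by a prime
$p\geq5$. So by Sylow's theorem $G_0$ has a subgroup $G$ as in
Theorem~\ref{thm: parallel}. Put $g':=g(F/G)$, which is positive by
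Lemma~\ref{lem: fibres}. By Riemann--Hurwitz,
\begin{equation}\label{eq: RH}
g-1\geq4(g'-1).
\end{equation}
We have $\dim W=g-g'\geq2$. Otherwise $G$ would act faithfully on a
line, hence be cyclic, and $(g,g')=(2,1)$ by \eqref{eq: RH}. But a
ramified cyclic cover has at least two branch points, which would give
$2=2g-2\geq|G|$.

By Theorem~\ref{thm: parallel} and Castelnuovo--de Franchis, $W$ is
pulled back under a fibration $h\colon X\to C$ with $g(C)\geq g-g'$. The
degree $d$ of $h|_F$ is the degree of $X\to B'\times C$. Since $X$ is of
general type, $d\geq2$. By Riemann--Hurwitz again,
\begin{equation}\label{eq: xiao}
g-1\geq d\,(g(C)-1)\geq2(g-g'-1),
\end{equation}
that is, $g\leq2g'+1$. Together with \eqref{eq: RH} and $g\geq g'+2$,
this leaves only $(g,g')=(5,2)$ or $(3,1)$. In both cases equality holds
throughout \eqref{eq: xiao}. So $d=2$, $g(C)=g-g'$, and $h$ is \'etale
on every smooth fibre of $X\to B'$. Let $\iota$ be the covering
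involution of $F\to C$.

(i) Away from the singular fibres, $X\to B'\times C$ is an \'etale
double cover. There $X\to B'$ is a holomorphic fibre bundle with
monodromy group in $\langle\iota\rangle$. This group is not trivial,
because $X$ is not birational to $B'\times F$.

It follows that $f$ is also a holomorphic fibre bundle away from its
singular fibres. Its monodromy group $\Gamma\subset\aut(F)$ contains
$\iota$, and commutes with $G_0$ because $G_0$ acts on the bundle. Let
$D\to B$ be the $\Gamma$-cover given by the monodromy. The bundle
becomes trivial over $D$, so $S$ is birational to $(F\times D)/\Gamma$
(cf.~\cite{Se96}). In particular $g(D)\geq2$ and $D\to B$ is ramified.
The stabilizers of points of $D$ are generated by the local monodromies
of $f$. As $B'\to B$ is \'etale, these are trivial or conjugate to
$\iota$. Since $\iota$ has no fixed point on $F$, the diagonal action is
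free. The quotient is then a smooth minimal surface, so it is isomorphic
to $S$.

(ii) Let $W_0$ be the non-invariant part of $H^0(F,K_F)$ with respect to
$G_0$. Its elements extend to $X$ by Proposition~\ref{prop: cover}, so
they are fixed by the monodromy $\iota$. Thus
$W|_F\subset W_0\subset H^0(F,K_F)^\iota$. The outer spaces both have
dimension $g-g'$, so all three coincide. Hence $g(F/G_0)=g'$, and the
last assertion follows by taking orthogonal complements.
\end{proof}

\subsection{Bounding $|\au(S)|$}

\begin{proof}[Proof of Theorem~\ref{main}~(ii)]
Assume that $|G_0|>4$, and apply Theorem~\ref{thm: product}. The pair
$(5,2)$ is excluded by Riemann--Hurwitz. So $F$ is an \'etale double
cover of a curve $C$ of genus $2$. The $2$-torsion class defining the
cover is a difference of two Weierstrass points. Place them over $u=0$
and $u=\infty$, so that $C$ has an equation $w^2=u\,p(u)$ with
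$\deg p=4$ and $p(0)\neq0$. Then $F$ is obtained by adjoining
$x=\sqrt u$. With $y=w/x$ we have
\[
F\colon\ y^2=p(x^2),\qquad \iota(x,y)=(-x,-y).
\]
Let $\tau(x,y)=(x,-y)$ be the hyperelliptic involution.

The form $\omega:=x\,dx/y$ satisfies $\iota^*\omega=-\omega$, so it is
$G_0$-invariant. Its zeros are the points over $x=0$ and $x=\infty$.
Hence the action of $G_0$ on the $x$-line preserves $\{0,\infty\}$. An
element fixing both $0$ and $\infty$ has the form
$(x,y)\mapsto(\lambda x,\mu y)$. Here $\mu^2=1$ because $p(0)\neq0$, and
$\lambda^2=\mu$ because $\omega$ is invariant. So the element is a power
of
\[
\rho(x,y):=(\sqrt{-1}\,x,-y).
\]
Such elements form a subgroup of index at most $2$. Since $|G_0|>4$, we
conclude that $|G_0|=8$, that $\rho\in G_0$, and that some element of
$G_0$ acts by $x\mapsto c/x$.

As $\rho$ acts on $F$, the polynomial $p$ is even. After rescaling $x$
and $y$, the equation of $F$ becomes $y^2=x^8+tx^4+1$. The only M\"obius
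transformations commuting with $x\mapsto\sqrt{-1}\,x$ and
$x\mapsto c/x$ are $x\mapsto\pm x$, so
$\Gamma\subset\langle\iota,\tau\rangle$. Finally, $q(S)=1$ means that
$F/\Gamma$ is rational, so $\Gamma\neq\langle\iota\rangle$. Thus
$\Gamma=\langle\iota,\tau\rangle$, and $S$ is one of the surfaces of
Example~\ref{ex: D8}.

Conversely, we show below that $\au(S)$ contains $D_8$ for each of these
surfaces. By what we have just proved, it then has order exactly $8$.
\end{proof}

\section{Examples}\label{sec: examples}

This section uses none of the preceding results.

\begin{ex}[$D_8\subset\au(S)$ and $g=3$]\label{ex: D8}
Let $F$ be the genus $3$ curve
\[
y^2=x^8+tx^4+1,\qquad t\in\bc\setminus\{\pm2\},
\]
and let $\Gamma\cong(\bz/2\bz)^2$ be generated by $\iota(x,y)=(-x,-y)$
and $\tau(x,y)=(x,-y)$. The involution $\iota$ has no fixed point, since
it exchanges the two points over $x=0$ and the two points over
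$x=\infty$.

Let $D$ be any curve of genus at least $2$ with a faithful action of
$\Gamma$ such that $B:=D/\Gamma$ is elliptic and $\iota$ is the only
nontrivial element with fixed points. For each $r\geq1$ there is such a
curve of genus $2r+1$: take the fibre product of an \'etale double cover
of $B$ and a double cover branched at $2r$ points. The diagonal action
of $\Gamma$ is free, so
\[
S:=(F\times D)/\Gamma
\]
is a minimal surface of general type with $\chi(\mo_S)=r$ and
$K_S^2=8r$.

We compute $H^*(S,\bc)=H^*(F\times D,\bc)^\Gamma$. As $\tau$ acts by
$-1$ on $H^1(F,\bc)$, we have $H^1(S,\bc)=H^1(B,\bc)$, and $q(S)=1$. The
curve $D/\iota$ is \'etale over $B$, so $\tau$ acts trivially on
$H^1(D,\bc)^\iota$. Hence $H^1(F,\bc)^\iota\otimes H^1(D,\bc)^\iota$ has
no $\Gamma$-invariants. The $(-1)$-eigenspace of $\iota$ on $H^1(F,\bc)$
is spanned by $\omega=x\,dx/y$ and $\bar\omega$. Therefore
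\begin{equation}\label{eq: H2}
H^2(S,\bc)\subset H^2(F,\bc)\oplus H^2(D,\bc)\oplus
\bigl(\langle\omega,\bar\omega\rangle\otimes H^1(D,\bc)\bigr).
\end{equation}

Now consider the automorphisms
\[
\rho(x,y)=(\sqrt{-1}\,x,-y),\qquad
\delta(x,y)=\left(\frac1x,-\frac{y}{x^4}\right)
\]
of $F$. They generate a group $D_8$, they commute with $\iota$ and
$\tau$, and they fix $\omega$:
\[
\rho^*\omega=\frac{-x\,dx}{-y}=\omega,\qquad
\delta^*\omega=\frac{-x^{-3}\,dx}{-x^{-4}\,y}=\omega.
\]
Acting on the first factor of $F\times D$, this group descends to $S$.
The action is faithful, as one sees on a general fibre of $S\to B$. It
is trivial on $H^1(S,\bc)$, hence on $H^3(S,\bc)$ by duality, and it is
trivial on $H^2(S,\bc)$ by \eqref{eq: H2}. Thus $D_8\subset\au(S)$.
\end{ex}

\begin{rmk}
These surfaces are not new. After a rescaling of coordinates they are
those of \cite[Example~4.6]{CL18}, where $F$ is written as
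$y^2=(x^4+1)(x^4+a)$. (We follow the numbering of the arXiv version.)
There the subgroup $\langle\rho\rangle$ is found, and the equality
$\au(S)\cong\bz/4\bz$ is deduced from the main theorem. The automorphism
$\delta$ is not considered.

The step of \cite{CL18} that fails is Case~3 in the proof of
Theorem~3.6. It excludes $D_8$ by the formula
$K_S^2=\frac83\chi(\mo_S)$, quoted from the proof of
\cite[Claim~3.8]{Cai04}, whereas the surfaces above have
$K_S^2=8\chi(\mo_S)$. Since $r$ is arbitrary, they are also exceptions
to the bound $|\au(S)|\leq4$ for $\chi(\mo_S)>188$ stated in
\cite{Cai04}. We have not traced the error further into that paper.
\end{rmk}

\end{document}
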